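\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The number of equidistant points on a convex curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
The strongest of Erd\H os's 1946 conjectures on distances in convex position says that every convex curve has a point $p$ such that no circle centered at $p$ meets the curve in more than two points. B\'ar\'any and Rold\'an-Pensado (2013) showed that ``two'' has to be replaced by at least ``six'', and conjectured that some absolute constant suffices. We prove that no constant does. We construct convex $n$-gons in which \emph{every} boundary point is the center of a circle that meets the boundary in more than $n/3-4$ points. This is optimal up to a constant factor, and the curves can be made real-analytic. We also give a short proof that every convex $n$-gon has a vertex with at least $2(n-1)/5$ distinct distances to the other vertices.
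\end{abstract}

\section{Introduction}

In 1946 Erd\H os \cite{E46} asked how few distinct distances $n$ points in the plane can determine. Guth and Katz \cite{GK15} answered this question up to a factor of $\sqrt{\log n}$, and it was recently shown that some single point always determines $n^{1-o(1)}$ distances \cite{O26}.

For points in convex position, Erd\H os expected an exact answer. Let $f_{\rm conv}(n)$ be the largest integer such that every convex $n$-gon has a vertex with at least that many distinct distances to the other vertices. He conjectured that $f_{\rm conv}(n)=\lfloor n/2\rfloor$. Altman \cite{Al63} proved the corresponding bound for the total number of distances. Moser \cite{Mo52} proved $f_{\rm conv}(n)\ge n/3$, Dumitrescu \cite{Du06} raised the coefficient to $13/36$, and Nivasch, Pach, Pinchasi, and Zerbib \cite{NPPZ} raised it by a further $1/23000$ or so.

Erd\H os also proposed a reason for his conjecture, in the form of two stronger statements. The first is that every convex polygon has a vertex from which no three other vertices are equidistant. It was refuted by Danzer; see \cite{E75} and also \cite{FR92}. The second concerns all points of a \emph{convex curve}, that is, of the boundary of a compact convex set with nonempty interior. For a point $p$ of such a curve $\Gamma$, put
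\[
N(\Gamma,p)=\sup_{r>0}\ \#\{q\in\Gamma: |pq|=r\},
\qquad
N(\Gamma)=\min_{p\in\Gamma}N(\Gamma,p).
\]
Erd\H os conjectured that $N(\Gamma)\le2$ for every $\Gamma$. An equilateral triangle shows that the constant $2$ is wrong, but this leaves the main question untouched:

\begin{problem}\label{prob:main}
Is there an absolute constant $N$ such that every convex curve has a point from which no $N+1$ points of the curve are equidistant?
\end{problem}

B\'ar\'any and Rold\'an-Pensado \cite{BR13} proved that $N(\Gamma)$ is finite for each $\Gamma$, and they found a polygon with $N(\Gamma)=6$. They conjectured that the answer to Problem~\ref{prob:main} is positive, probably with $N=6$. Examples in the style of Danzer's do not decide the problem. They control only the vertices of a polygon, whereas a single good point on one of the sides would be enough.

We disprove this conjecture.

\begin{theorem}\label{thm:main}
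For every $k$ there is a convex curve $\Gamma$ such that every point of $\Gamma$ is the center of a circle that meets $\Gamma$ in at least $k$ points. The curve can be chosen to be a polygon, or to be real-analytic with positive curvature.
\end{theorem}

For polygons we determine the order of growth. Let $N_{\rm poly}(n)$ be the maximum of $N(\Gamma)$ over the boundaries of all convex $n$-gons.

\begin{theorem}\label{thm:poly}
For every $n\ge 11$,
\[
2\left\lfloor\frac{n-5}{6}\right\rfloor\le N_{\rm poly}(n)\le n+2 .
\]
\end{theorem}

Thus Erd\H os's statement about curves cannot be repaired even by allowing $o(n)$ intersections for an $n$-gon. It is nevertheless useful, for the original problem, to let the center run over the whole curve. Doing so gives the following improvement on the bound of \cite{NPPZ}, valid for every $n$.

\begin{theorem}\label{thm:vertex}
For every $n\ge3$ we have $f_{\rm conv}(n)\ge 2(n-1)/5$. In fact, this bound holds for the average over the vertices of any convex $n$-gon.
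\end{theorem}

We do not prove the bound $\lfloor n/2\rfloor$ here.

Section~\ref{sec:old} describes the idea that we take from \cite{BR13} and the obstacle that has to be overcome. Section~\ref{sec:lemmas} contains three lemmas on corners, from which Theorems~\ref{thm:main} and~\ref{thm:poly} are derived in Section~\ref{sec:proof}. Theorem~\ref{thm:vertex} is proved in Section~\ref{sec:vertex}, and Section~\ref{sec:last} collects some further remarks.

\section{The argument of B\'ar\'any and Rold\'an-Pensado}\label{sec:old}

We begin with an informal account, on which the proofs do not depend. Suppose that a convex curve contains a segment of the positive $x$-axis starting at the origin, and that it leaves the origin upwards along a graph $x=u(y)$. Near the origin, the circle through the origin with center $(X,0)$ looks like the parabola $x=y^2/(2X)$. If the ratio $u(y)/y^2$ swings repeatedly between very small and very large values, then the graph crosses all these circles many times. Convexity permits this, provided that the swings take place at rapidly increasing heights. The crossings survive if the center is moved off the axis by much less than these heights.

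So a tiny polygonal chain at one end of a side can take care of almost the whole side. Oscillating chains of this kind were used in \cite{BR13} to obtain curves with $N(\Gamma,p)=\infty$ on all but an arbitrarily small fraction of their length.

The difficulty is that the chain itself consists of points of the curve. Take a triangle, and let the chain at each corner take care of one side, together with the chain at the far end of that side. Then, going around the triangle, each chain must be much smaller than the previous one, which is impossible.

We break this cycle by using a \emph{right} triangle. At the right angle, a chain of size $h_1$ runs along the next side, and it stays within distance $h_1^2$ of the line of that side. The requirement on the three sizes therefore becomes
\[
h_1\gg h_2\gg h_3\gg h_1^2,
\]
and this can be met. The points of a side that are close to its own chain need separate attention. For them we hide a second, far smaller, group of swings inside each chain.

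We will establish the following property, which is stable under perturbation.

\begin{definition}
A point $p$ of a convex curve $\Gamma$ is \emph{$k$-alternating} if there are a circle centered at $p$ and $2k$ points of $\Gamma$ that, in their cyclic order, lie alternately strictly outside and strictly inside the circle. The curve is \emph{$k$-alternating} if all its points are.
\end{definition}

\begin{lemma}\label{lem:stable}
If $\Gamma$ is $k$-alternating, then $N(\Gamma)\ge2k$. Moreover, every convex curve sufficiently close to $\Gamma$ in the Hausdorff metric is $k$-alternating.
\end{lemma}

\begin{proof}
The $2k$ points split $\Gamma$ into $2k$ arcs, and the circle meets the interior of each of them. This proves the first claim.

For the second, fix a point $o$ inside $\Gamma$, and parametrize $\Gamma$ and all nearby convex curves by the direction $\theta$ from $o$. Hausdorff convergence to $\Gamma$ implies uniform convergence of these parametrizations. The point of $\Gamma$ with parameter $\theta$ is $k$-alternating by virtue of $2k$ strict inequalities. Keep the radius and the parameters of the $2k$ points fixed. Then the inequalities remain true for all centers with parameter in some neighborhood of $\theta$, on all curves within some distance $\delta_\theta>0$ of $\Gamma$. Finitely many of these neighborhoods cover all directions.
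\end{proof}

\section{Three lemmas on corners}\label{sec:lemmas}

Fix an integer $k\ge1$ and put $\eps=100^{-(k+1)}$. For $h\in\{\eps^3,\eps^4,\eps^5\}$ we define heights $y_1<\dots<y_{2k}$ and thresholds $t_1,\dots,t_{2k}$ by
\[
\begin{array}{lll}
y_j=\eps^{7(k+2-j)}, & t_j=\eps^6 & \text{for } 1\le j\le k,\\[3pt]
y_j=100^{\,j-2k-1}h,\quad & t_j=1/2\quad & \text{for } k<j\le 2k.
\end{array}
\]
Note that
\[
y_k=\eps^{14},\qquad y_{k+1}=100\eps h,\qquad y_{2k}=h/100,
\]
and that $y_{j+1}>2y_j$ for all $j<2k$. Put $\sigma_j=5y_j/t_j$, and define
\[
u_h(y)=\sum_{j=1}^{2k}\sigma_j\max\{y-y_j,0\}.
\]
This function is convex and piecewise linear, with $2k$ breakpoints. We call the graph $\{(u_h(y),y):y\ge0\}$ the \emph{chain of size $h$}. It consists of $2k$ segments followed by a ray.

\begin{lemma}\label{lem:flat}
Put $s_0=0$ and $s_j=\sigma_1+\dots+\sigma_j$.
\begin{enumerate}
\item We have $s_{j-1}\le y_j/8$ for $1\le j\le 2k$.
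\item We have $s_{2k}\le h$. In particular, $0\le u_h(y)\le hy$ for $y\ge0$.
\item Every point of the chain is within distance $h^2$ of the line containing its final ray.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\le k$ the geometric series gives $s_j\le2\sigma_j=10\eps^{-6}y_j$. If $j<k$, this equals $10\eps y_{j+1}\le y_{j+1}/8$. If $j=k$, it equals $10\eps^8\le y_{k+1}/100$, because $y_{k+1}\ge100\eps^6$. For $j>k$ we have $\sigma_j=10y_j$, so
\[
s_j\le \frac{y_{k+1}}{100}+10\cdot\frac{100}{99}\,y_j\le 11y_j .
\]
This is less than $y_{j+1}/8$ if $j<2k$, and less than $h$ if $j=2k$. Parts 1 and 2 follow.

The final ray lies on the line $x=\sum_j\sigma_j(y-y_j)$. For $y\ge0$, the horizontal distance from the chain to this line is
\[
\sum_j\sigma_j\max\{y_j-y,0\}\le s_{2k}\,y_{2k}\le h^2. \qedhere
\]
\end{proof}

The next lemma says which centers a chain takes care of. The $k$ lower breakpoints handle a long range of centers on the axis. The $k$ upper ones handle a shorter range, but they tolerate centers off the axis.

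\begin{lemma}\label{lem:serve}
Let $p=(X,Y)$ satisfy one of the following conditions:
\begin{enumerate}
\item[\rm(a)] $\eps^6\le X\le2$ and $Y=0$;
\item[\rm(b)] $1/2\le X\le 2$ and $|Y|\le10\eps h$.
\end{enumerate}
Then the chain of size $h$ contains $2k$ points of height at most $h$ that, in their order along the chain, lie alternately strictly outside and strictly inside the circle with center $p$ through the origin.
\end{lemma}

\begin{proof}
Let $j$ range over $1,\dots,k$ in case (a), and over $k+1,\dots,2k$ in case (b). In both cases,
\[
t_j\le X\le2\qquad\text{and}\qquad |Y|\le y_j/8 .
\]
The position of a point $q=(x,y)$ relative to the circle is given by the sign of
\[
F(q)=|pq|^2-(X^2+Y^2)=x^2+y^2-2Xx-2Yy .
\]
Let $q_j^+$ and $q_j^-$ be the points of the chain at heights $y_j$ and $2y_j$, respectively.

At $q_j^+$ we have $0\le x\le s_{j-1}y_j\le y_j^2/8$, by Lemma~\ref{lem:flat}. Hence
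\[
F(q_j^+)\ge y_j^2-\tfrac12y_j^2-\tfrac14y_j^2>0 .
\]
At $q_j^-$ we have $\sigma_jy_j\le x\le 2y_j$. Hence
\[
F(q_j^-)\le 8y_j^2-2t_j\sigma_jy_j+\tfrac12y_j^2=-\tfrac32y_j^2<0 .
\]
Since $y_j<2y_j<y_{j+1}$, the points $q_j^+$ and $q_j^-$ alternate along the chain. Their heights are at most $2y_{2k}<h$.
\end{proof}

Finally, we explain how to install a chain at an acute corner. By a \emph{frame} we mean an orthonormal coordinate system, of either orientation.

\begin{lemma}\label{lem:cut}
Let $v$ be a vertex of a convex polygon $M$, with an acute angle $\theta$ such that $1\le\tan\theta\le2$. Assume that within distance $5h$ of $v$ the polygon coincides with its angle at $v$. Choose a side $e$ at $v$, and take the frame whose origin lies on $e$ at distance $h$ from $v$, whose $x$-axis runs along $e$ away from $v$, and in which $M\subset\{y\ge0\}$. Then
\[
M'=M\cap\{x\ge u_h(y)\}
\]
is a convex polygon with $2k+1$ more sides than $M$. It coincides with $M$ outside the disk of radius $4h$ about $v$, and its boundary contains the chain of size $h$ up to height $h$.
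\end{lemma}

\begin{proof}
The set $M'$ is convex because $u_h$ is convex. We have $v=(-h,0)$, and $M$ is contained in the wedge
\[
W=\{0\le y\le(x+h)\tan\theta\}.
\]
Let $(x,y)\in W$ satisfy $x\le u_h(y)$. Then $x\le hy$, so $y\le2(hy+h)$, and therefore $y\le3h$ and $0\le x+h\le2h$. Thus the part that is removed, together with the new piece of boundary, lies within distance $\sqrt{13}\,h<4h$ of $v$. There $M$ coincides with $W$.

Since $u_h\ge0$ and $\tan\theta\ge1$, the chain stays in $W$ up to height $h$, and its $2k$ breakpoints are interior to $W$. Its final ray leaves $W$ through the second side at $v$. So the vertex $v$ is replaced by $2k+1$ new sides.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{theorem}\label{thm:construction}
For every $k\ge1$ there is a convex $(6k+5)$-gon whose boundary is $k$-alternating.
\end{theorem}

\begin{proof}
Start with the right triangle $T$ with vertices $c=(0,0)$, $a=(1,0)$, and $b=(0,1)$. We install three chains, each in its own frame.

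\medskip\noindent
{\bf The chain at $c$.} Frame 1 is the standard one, and $h_1=\eps^3$. Let
\[
T_1=T\cap\{x\ge u_{h_1}(y)\}.
\]
Let $\ell$ be the line containing the final ray of this chain, and let $b'$ be the point where $\ell$ meets $ab$. The polygon $T_1$ has $2k$ short sides near $c$, and three long sides, which lie on the lines $ca$, $ab$, and $\ell$.

By Lemma~\ref{lem:flat}, the line $\ell$ makes an angle of at most $\eps^3$ with $cb$, and $|bb'|\le2\eps^3$. The angle of $T_1$ at $a$ is $\pi/4$, and its angle at $b'$ lies between $\pi/4$ and $\pi/4+\eps^3$. Most importantly, the $2k$ short sides lie within distance $h_1^2=\eps^6$ of $\ell$.

\medskip\noindent
{\bf The chain at $a$.} Apply Lemma~\ref{lem:cut} at $a$, with $h_2=\eps^4$ and with the $x$-axis running along the hypotenuse towards $b'$. Call this frame 2.

\medskip\noindent
{\bf The chain at $b'$.} Apply Lemma~\ref{lem:cut} at $b'$, with $h_3=\eps^5$ and with the $x$-axis running along $\ell$ towards the chain at $c$. Call this frame 3.

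\medskip
The resulting convex polygon has $(2k+3)+2(2k+1)=6k+5$ sides. Let $\Gamma$ be its boundary. The last two steps alter the polygon only within distance $4\eps^4$ of $a$ and within distance $4\eps^5$ of $b'$. Hence, for $i=1,2,3$, the curve $\Gamma$ contains the $i$-th chain up to height $h_i$. It is therefore enough to show that every $p\in\Gamma$ satisfies condition (a) or (b) of Lemma~\ref{lem:serve} in one of the three frames. Write $(X,Y)$ for the coordinates of $p$ in the frame under discussion.

\medskip\noindent
{\bf Case 1.} $|pa|\le5\eps^4$. In frame 1 we have $a=(1,0)$. So $1/2\le X\le2$ and $|Y|\le5\eps^4\le10\eps h_1$, and (b) holds.

\medskip\noindent
{\bf Case 2.} $|pb'|\le5\eps^5$. In frame 2 the point $b'$ lies on the $x$-axis, and its abscissa is within $3\eps^3$ of $\sqrt2$. So $1/2\le X\le2$ and $|Y|\le5\eps^5\le10\eps h_2$, and (b) holds.

\medskip\noindent
{\bf Case 3.} The point $p$ lies on one of the $2k$ short sides near $c$, or it lies on $ca$ within distance $\eps^6$ of $c$. Then $p$ is within distance $2\eps^6$ of $\ell$, which is the $x$-axis of frame 3. So in that frame $|Y|\le2\eps^6\le10\eps h_3$. Also $|pc|\le\eps^3$, and the origin of frame 3 is within distance $3\eps^3$ of $b$. Hence $1/2\le X\le2$, and (b) holds.

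\medskip\noindent
{\bf Case 4.} None of the above applies. Then $p$ lies on one of the three long sides.
\begin{itemize}
\item If $p$ lies on $ca$, use frame 1. We have $X>\eps^6$, since Case 3 does not apply.
\item If $p$ lies on $ab$, use frame 2. We have $X>4\eps^4$, since Case 1 does not apply.
\item If $p$ lies on $\ell$, use frame 3. We have $X>4\eps^5$, since Case 2 does not apply.
\end{itemize}
In each instance $Y=0$ and $\eps^6\le X\le2$, so (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For polygons, combine Theorem~\ref{thm:construction} with Lemma~\ref{lem:stable}. To obtain an analytic curve, write the polygon as $K=\{g_1\ge0,\dots,g_n\ge0\}$, with one affine function $g_i$ for each side. The function $-\sum_i\log g_i$ has a positive definite Hessian in the interior of $K$, and it tends to infinity at the boundary. So for small $\delta>0$ the set
\[
\Gamma_\delta=\{q\in K: g_1(q)\cdots g_n(q)=\delta\}
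\]
is a real-analytic convex curve with positive curvature. It tends to the boundary of $K$ as $\delta\to0$, and so Lemma~\ref{lem:stable} gives $N(\Gamma_\delta)\ge2k$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For the lower bound, put $k=\lfloor(n-5)/6\rfloor$. Take the polygon of Theorem~\ref{thm:construction}, and truncate vertices slightly until it has $n$ sides. By Lemma~\ref{lem:stable}, its boundary is still $k$-alternating.

For the upper bound, let $\Gamma$ bound a convex $n$-gon, and let $p,q$ be two vertices at maximum distance. We claim that no side contains in its relative interior the orthogonal projections of both $p$ and $q$. Suppose that some side does. Place it on the $x$-axis, with the polygon above it. After exchanging $p$ and $q$ and reflecting if necessary, we may assume that $p=(p_1,p_2)$ and $q=(q_1,q_2)$ satisfy $p_2\le q_2$ and $p_1\ge q_1$. The right endpoint $(x_0,0)$ of the side has $x_0>p_1$. Its squared distance from $q$ is
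\[
(x_0-q_1)^2+q_2^2>(p_1-q_1)^2+(q_2-p_2)^2=|pq|^2,
\]
a contradiction. Consequently one of the two points, say $p$, projects into the relative interiors of at most $n/2$ sides.

The distance from $p$ is a piecewise strictly monotone function on $\Gamma$. It has no local minimum at a vertex $v\ne p$. Indeed, $p-v$ is a nonnegative combination of the directions of the two sides leaving $v$, so it has a positive inner product with one of them. Thus the only local minima are $p$ itself and the at most $n/2$ projections. It follows that $\Gamma$ splits into at most $n+2$ arcs on which the distance from $p$ is strictly monotone. Hence $N(\Gamma,p)\le n+2$.
\end{proof}

\section{Distinct distances from a vertex}\label{sec:vertex}

Let $P$ be the vertex set of a convex $n$-gon with boundary $\Gamma$, where $n\ge3$. Let $D(P)$ be the sum, over all $p\in P$, of the number of distinct distances from $p$ to the other vertices. Equivalently, $D(P)$ is the number of circles that are centered at a vertex and pass through another vertex. Let $m_1,\dots,m_{D(P)}$ be the numbers of vertices on these circles. Then
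\[
\sum_i m_i=n(n-1),\qquad\text{and}\qquad Z(P):=\sum_i\binom{m_i}2
\]
is the number of isosceles triangles with a marked apex.

Szemer\'edi's argument (see \cite{E75}) and its refinements in \cite{Du06,NPPZ} bound $Z(P)$ from above in terms of $n$. We bound it in terms of $D(P)$ instead, using Euler's formula in the manner of Melchior's inequality for line arrangements \cite{Me40}.

\begin{lemma}\label{lem:euler}
We have $Z(P)\le2D(P)$.
\end{lemma}

\begin{proof}
Write $D=D(P)$. On the cylinder $\Gamma\times\mathbb R$, draw the closed curve $\gamma_a=\{(x,|xa|):x\in\Gamma\}$ for each $a\in P$, and the vertical line $\{p\}\times\mathbb R$ for each $p\in P$. Add two poles, at which the vertical lines end, to turn the cylinder into a sphere. Let $G$ be the plane graph whose vertices are the poles and all the intersection points, and whose edges are the arcs between consecutive vertices.

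The perpendicular bisector of two points $a,b\in P$ meets $\Gamma$ in exactly two points, and these separate $a$ from $b$ on $\Gamma$. So $\gamma_a$ and $\gamma_b$ have exactly two common points. Moreover, every arc of either curve between these two points is crossed by the vertical line at $a$ or at $b$. Each curve $\gamma_a$ meets each of the $n\ge3$ vertical lines exactly once. It follows that $G$ has no loops or multiple edges, and hence $|E(G)|\le3|V(G)|-6$.

The vertices of $G$ are the two poles, the $n$ points $(p,0)$, another $D$ points on the vertical lines, and some number $w$ of points off the vertical lines. Suppose that the latter lie on $j_1,\dots,j_w\ge2$ curves. Counting intersections of pairs of curves gives
\[
Z(P)+\sum_{i=1}^w\binom{j_i}2=n(n-1).
\]
There are $D+2n$ edges on the vertical lines, and $n^2+\sum_i j_i$ edges on the curves. Therefore
\[
D+2n+n^2+\sum_i j_i\le3(n+D+w).
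\]
Since $3-j\le\binom j2$ for $j\ge2$, this yields
\[
n(n-1)\le2D+\sum_i(3-j_i)\le2D+n(n-1)-Z(P). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Every integer $m$ satisfies $\binom m2\ge2m-3$. So, as in \cite{Du06,NPPZ}, we have $Z(P)\ge2n(n-1)-3D(P)$. Together with Lemma~\ref{lem:euler}, this gives $D(P)\ge\frac25n(n-1)$.
\end{proof}

\section{Concluding remarks}\label{sec:last}

\paragraph{The constant for polygons.}
We have not tried to optimize either bound in Theorem~\ref{thm:poly}.

\begin{problem}
Does $N_{\rm poly}(n)/n$ converge, and if so, to what limit?
\end{problem}

\paragraph{Polygons with no nearly unimodal vertex.}
If the distances from a vertex to the other vertices, listed in cyclic order, first increase and then decrease, then they take at least $\lfloor n/2\rfloor$ values. Our construction shows that all vertices can be far from this situation simultaneously. In the polygon of Theorem~\ref{thm:construction}, the points $q_j^+$ are vertices, and the $6k$ points $q_j^-$ lie in the interiors of distinct sides. Push the latter slightly outwards. By the compactness argument of Lemma~\ref{lem:stable}, we obtain a convex $(12k+5)$-gon in which the distance sequence of every vertex has at least $k$ local maxima.

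\paragraph{Points in general position.}
Define $f_{\rm gen}(n)$ like $f_{\rm conv}(n)$, but for sets with no three collinear points. The possibility that $f_{\rm gen}(n)=\lfloor n/2\rfloor$ is raised in \cite{NPPZ}. An example of Harborth (see \cite{EF97}) shows that this fails for $n=8$. Taking a union of rotated copies of his example shows that it fails for infinitely many $n$:
\[
f_{\rm gen}(8q)\le4q-1\qquad\text{whenever }\gcd(q,6)=1.
\]

To see this, let $m=4q$ and $\rho=(\sqrt3-1)/\sqrt2$. Take the $m$ points of the unit circle whose arguments are even multiples of $\pi/m$, and the $m$ points of the concentric circle of radius $\rho$ whose arguments are odd multiples of $\pi/m$. Each point has $m/2$ distinct distances to its own circle and $m/2$ to the other one. Since $q$ is odd, both $\pi/4$ and $3\pi/4$ are odd multiples of $\pi/m$. The identities
\[
1+\rho^2-2\rho\cos\tfrac{3\pi}4=2,\qquad 1+\rho^2-2\rho\cos\tfrac\pi4=2\rho^2
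\]
then show that the two lists of distances share a value, for the outer and for the inner points, respectively. So every point has at most $m-1$ distinct distances.

Suppose that three of the points are collinear. Two of them lie on the same circle, so the argument of the normal of their line is a multiple of $\pi/m$. The third lies on the other circle. Thus $\cos\alpha=\rho\cos\beta$ for some multiples $\alpha,\beta$ of $\pi/m$. As $3$ does not divide $m$, the number $\rho^2=2-\sqrt3$ does not belong to $\mathbb Q(e^{i\pi/m})$. Hence both cosines vanish, and the line passes through the center. But since $m$ is even, no such line contains points of our set from both circles.

This example does not affect Szemer\'edi's conjecture that $n$ points with no three collinear determine at least $\lfloor n/2\rfloor$ distances in total; see \cite{AB26} for recent work on it.

\begin{thebibliography}{99}

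\bibitem{AB26} P.~\'Agoston and K.~Bhowmick, A refinement of Szemer\'edi's distinct-distance bound for points in general position, arXiv:2611.25148 (2026).

\bibitem{Al63} E.~Altman, On a problem of P.~Erd\H os, \emph{Amer. Math. Monthly} 70 (1963), 148--157.

\bibitem{BR13} I.~B\'ar\'any and E.~Rold\'an-Pensado, A question from a famous paper of Erd\H os, \emph{Discrete Comput. Geom.} 50 (2013), 253--261.

\bibitem{Du06} A.~Dumitrescu, On distinct distances from a vertex of a convex polygon, \emph{Discrete Comput. Geom.} 36 (2006), 503--509.

\bibitem{E46} P.~Erd\H os, On sets of distances of $n$ points, \emph{Amer. Math. Monthly} 53 (1946), 248--250.

\bibitem{E75} P.~Erd\H os, On some problems of elementary and combinatorial geometry, \emph{Ann. Mat. Pura Appl.} 103 (1975), 99--108.

\bibitem{EF97} P.~Erd\H os and P.~Fishburn, Distinct distances in finite planar sets, \emph{Discrete Math.} 175 (1997), 97--132.

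\bibitem{FR92} P.~C.~Fishburn and J.~A.~Reeds, Unit distances between vertices of a convex polygon, \emph{Comput. Geom.} 2 (1992), 81--91.

\bibitem{GK15} L.~Guth and N.~H.~Katz, On the Erd\H os distinct distances problem in the plane, \emph{Ann. of Math.} 181 (2015), 155--190.

\bibitem{Me40} E.~Melchior, \"Uber Vielseite der projektiven Ebene, \emph{Deutsche Math.} 5 (1940), 461--475.

\bibitem{Mo52} L.~Moser, On the different distances determined by $n$ points, \emph{Amer. Math. Monthly} 59 (1952), 85--91.

\bibitem{NPPZ} G.~Nivasch, J.~Pach, R.~Pinchasi, and S.~Zerbib, The number of distinct distances from a vertex of a convex polygon, \emph{J. Comput. Geom.} 4 (2013), 1--12.

\bibitem{O26} OpenAI, The weak pinned planar distance theorem, preprint (2026), \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
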